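\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hg}{\mathcal{H}_{\gamma}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\ovl}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\cphi}{C_{\phi}}
\newcommand{\tphi}{\widetilde{\phi}}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Adjoints of composition operators]{Adjoints of composition operators\\ on weighted Bergman and Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the adjoint formula of Hammond, Moorhouse, and Robbins from rational symbols on $H^{2}$ to algebraic symbols on every space with kernel $(1-\ovl{z}\zeta)^{-\gamma}$, $\gamma>0$. The weights are raised to the power $\gamma$, and an explicit integral is added. On the weighted Bergman spaces a boundary form of the formula holds for all analytic symbols. We also determine the weighted Hardy spaces on which a finite sum represents the adjoint up to a compact or a finite rank error.
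\end{abstract}

\maketitle

\section{Preliminaries}

We write $\D$ for the open unit disk and $\T$ for its boundary. Given positive numbers $\omega_{n}$ with $\omega_{n}^{1/n}\to1$, the \textit{weighted Hardy space} $H^{2}(\omega)$ is made up of the analytic functions $f(\zeta)=\sum a_{n}\zeta^{n}$ on $\D$ for which
\[
\|f\|^{2}=\sum_{n=0}^{\infty}\omega_{n}|a_{n}|^{2}<\infty.
\]
Evaluation at a point $z$ of $\D$ is represented by the \textit{kernel function} $K_{z}(\zeta)=k(\ovl{z}\zeta)$, where $k(x)=\sum x^{n}/\omega_{n}$.

The standard examples are the spaces $\Hg$, for $\gamma>0$, in which
\begin{equation}\label{weights}
\omega_{n}=\frac{n!\,\Gamma(\gamma)}{\Gamma(n+\gamma)},\qquad
K_{z}(\zeta)=(1-\ovl{z}\zeta)^{-\gamma}.
\end{equation}
The choice $\gamma=1$ gives the Hardy space $H^{2}$. For $\gamma>1$ we get the weighted Bergman space $A^{2}_{\gamma-2}$. For $\gamma<1$ we get a weighted Dirichlet space, in which $\|f\|^{2}$ is comparable to $|f(0)|^{2}+\int_{\D}|f'|^{2}(1-|\zeta|)^{\gamma}\,dA$. Until Section \ref{secweights}, the symbols $\omega_{n}$ and $K_{z}$ refer to line (\ref{weights}). Powers are principal unless another branch is specified.

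An analytic self-map $\phi$ of $\D$ induces the \textit{composition operator} $\cphi f=f\circ\phi$. For $\gamma\geq1$ this operator is always bounded on $\Hg$ (see \cite{cm}). For $\gamma<1$, the Schwarz lemma and a change of variables show that it is bounded whenever $\phi$ has bounded valence. That is the case if $\phi$ is nonconstant and \textit{algebraic}, meaning that $P(\zeta,\phi(\zeta))=0$ for some nonzero polynomial $P$.

\section{Adjoints}

On any weighted Hardy space where $\cphi$ is bounded, we have
\begin{equation}\label{kernel}
\cphi^{\ast}K_{w}=K_{\phi(w)}\qquad\text{and}\qquad
(\cphi^{\ast}f)(z)=\langle f,K_{z}\circ\phi\rangle.
\end{equation}
The adjoint problem asks for a description of $\cphi^{\ast}$ that reveals more of its structure than these identities do. On $H^{2}$, Cowen \cite{c} gave one for linear fractional symbols. Rational symbols were taken up by Mart\'{\i}n and Vukoti\'{c} \cite{mv} and by Cowen and Gallardo-Guti\'{e}rrez \cite{cg}, who introduced multiple-valued weighted composition operators for the purpose. Their formula received its correct form in \cite{hmr}.

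\begin{thm}[Hammond, Moorhouse, and Robbins]\label{hmr}
For a nonconstant rational self-map $\phi$ of $\D$, the adjoint of $\cphi$ on $H^{2}$ is given by
\[
(\cphi^{\ast}f)(z)=\sum\psi(z)f(\sigma(z))+\frac{f(0)}{1-\ovl{\phi(\infty)}z}.
\]
Here $\sigma$ runs through the branches of $1/\ovl{\phi^{-1}(1/\ovl{z})}$, and $\psi(z)=z\sigma'(z)/\sigma(z)$.
\end{thm}

\noindent At finitely many points the right-hand side has to be read as a limit. Bourdon and Shapiro \cite{bs} found a short proof, based on the partial fraction expansion of $K_{z}\circ\phi$.

Several extensions have followed. Goshabulaghi and Vaezi \cite{gv} related the adjoints of an operator on two weighted Hardy spaces, and so treated rational symbols on the unweighted Bergman and Dirichlet spaces. Gu, Rizzie, and Shapiro \cite{grs} treated certain irrational symbols, in particular root functions, on the Hardy and Bergman spaces. For nonintegral $\gamma$, the function $K_{z}\circ\phi$ has branch points in place of poles, and the only formulas of this kind that we know concern linear fractional maps. For those maps Hurst \cite{hu} extended Cowen's formula to the weighted Bergman spaces. \v{C}u\v{c}kovi\'{c} and Le \cite{cl}, generalizing work of Heller \cite{he}, showed that it holds modulo compact operators whenever $\omega_{n}$ is asymptotic to a constant times a power of $n$.

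We shall extend Theorem \ref{hmr} in three steps. Our main result, Theorem \ref{main}, is an exact formula for every $\gamma>0$ and every nonconstant algebraic symbol. Theorem \ref{all} removes all hypotheses on the symbol when $\gamma>1$. It describes the boundary values of $\cphi^{\ast}f$ for $f$ in the disk algebra, and its range of $\gamma$ is best possible. Finally we allow arbitrary weights and return to rational symbols. Theorem \ref{compact} shows that the formula holds modulo compact operators if and only if $\omega$ is regularly varying. Proposition \ref{rank} shows that it holds modulo finite rank operators only on the Hardy and Dirichlet spaces.

\section{Bergman space examples}

Two computations with $\gamma=2$ indicate what a general formula should look like.

\begin{ex}\label{ex1}
For $\phi(\zeta)=\zeta^{2}$ we have $\sigma(z)=\pm\sqrt{z}$ and $\psi=1/2$. The adjoint annihilates the odd powers of $\zeta$ and sends $\zeta^{2n}$ to $\frac{n+1}{2n+1}z^{n}$. Hence
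\[
(\cphi^{\ast}f)(z)=\frac{f(\sqrt{z})}{4}+\frac{f(-\sqrt{z})}{4}
+\frac{1}{4}\int_{-1}^{1}f(x\sqrt{z})\,dx.
\]
\end{ex}

\begin{ex}
For $\phi(\zeta)=\zeta/(2-\zeta)$ we have $\sigma(z)=(1+z)/2$, $\psi(z)=z/(1+z)$, and $\phi(\infty)=-1$. Square the identity
\[
\frac{1}{1-\ovl{z}\phi(\zeta)}=\frac{\ovl{\psi(z)}}{1-\ovl{\sigma(z)}\zeta}+\frac{1}{1+\ovl{z}}
\]
and use the fact that $(1-\ovl{w}\zeta)^{-1}=\int_{0}^{1}K_{xw}(\zeta)\,dx$. Line (\ref{kernel}) then gives
\[
(\cphi^{\ast}f)(z)=\psi(z)^{2}f(\sigma(z))+\frac{f(0)}{(1+z)^{2}}
+\frac{2z}{(1+z)^{2}}\int_{0}^{1}f(x\sigma(z))\,dx.
\]
\end{ex}

In both examples the points of Theorem \ref{hmr} reappear with their weights squared, and the remainder is an integral along line segments.

\section{The main theorem}

We begin with a lemma that will take the place of the residue calculus. The symbol $\int_{x}^{(1+)}$ denotes integration along a loop that leaves $x$ on the lower side of the real axis, circles the point $1$ counterclockwise, and returns to $x$ on the upper side. Euler's beta integral, in its loop form, says that
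\begin{equation}\label{euler}
\frac{1}{2\pi i}\int_{0}^{(1+)}v^{a-1}(v-1)^{y}\,dv
=\frac{\Gamma(a)}{\Gamma(-y)\Gamma(a+y+1)}
\end{equation}
for $a>0$ and all $y$. (For $y>-1$, collapse the loop onto $[0,1]$; both sides are entire in $y$.) The integral in the lemma is a variant of the one that inverts the generalized Stieltjes transform; see Schwarz \cite{sch}.

\begin{lemma}\label{ray}
Let $\gamma>0$, and let $A$ be analytic on a sector $|\arg t|<\varepsilon$ with the segment $(0,1]$ removed. Assume that $A$ continues analytically, from above and from below, to a neighborhood of each point of $[0,1)$. Assume also that near $1$ it has a convergent expansion
\[
A(t)=\sum_{j=0}^{\infty}a_{j}(t-1)^{y_{j}},\qquad y_{j}=y_{0}+j/p,\quad y_{0}\geq-\gamma,
\]
where $p$ is a positive integer. Then the function
\[
\theta(x)=\frac{1}{2\pi i}\int_{x}^{(1+)}A(t)(t-x)^{\gamma-1}\,dt
\]
is continuously differentiable on $[0,1)$, and for $x$ near $1$
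\begin{equation}\label{series}
\theta(x)=\sum_{j=0}^{\infty}\frac{a_{j}\Gamma(\gamma)}{\Gamma(-y_{j})\Gamma(\gamma+y_{j}+1)}(1-x)^{\gamma+y_{j}}.
\end{equation}
In particular, $\theta'$ is integrable and $\theta(1-)=\lim_{t\downarrow1}(t-1)^{\gamma}A(t)$. Moreover,
\begin{equation}\label{rayid}
\theta(1-)-\int_{0}^{1}x^{n}\theta'(x)\,dx
=\frac{\omega_{n}}{2\pi i}\int_{0}^{(1+)}A(t)t^{\gamma+n-1}\,dt\qquad(n=0,1,2,\ldots).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $t=x+(1-x)v$ gives
\[
\theta(x)=\frac{(1-x)^{\gamma}}{2\pi i}\int_{0}^{(1+)}A(x+(1-x)v)\,v^{\gamma-1}\,dv.
\]
Here we can use one loop for all $x$, consisting of the two sides of an interval $[0,1-\eta]$ and the circle $|v-1|=\eta$. Thus we may differentiate under the integral sign. For $x$ near $1$ the expansion of $A$ converges uniformly on this loop, and (\ref{euler}) yields (\ref{series}). No exponent in (\ref{series}) is negative, and the exponent $0$ occurs only if $y_{0}=-\gamma$, with coefficient $a_{0}$. This proves the assertions about $\theta'$ and $\theta(1-)$.

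For $n=0$, both sides of (\ref{rayid}) equal $\theta(0)$. For $n\geq1$, the left-hand side is $\int_{0}^{1}nx^{n-1}\theta(x)\,dx$. If $A(t)=(t-1)^{y}$ with $y\geq-\gamma$, then (\ref{euler}) shows that both sides equal
\[
\frac{n!\,\Gamma(\gamma)}{\Gamma(-y)\Gamma(n+\gamma+y+1)}.
\]
After subtracting finitely many such powers, we may therefore assume that $A$ is bounded near $1$. The loops then collapse onto the real axis. With $J(t)=(A(t-i0)-A(t+i0))/(2\pi i)$, which is bounded, we have $\theta(x)=\int_{x}^{1}J(t)(t-x)^{\gamma-1}\,dt$. The right-hand side of (\ref{rayid}) becomes $\omega_{n}\int_{0}^{1}J(t)t^{\gamma+n-1}\,dt$. Since
\[
\int_{0}^{t}nx^{n-1}(t-x)^{\gamma-1}\,dx=\omega_{n}t^{\gamma+n-1},
\]
Fubini's theorem completes the proof.
\end{proof}

For the rest of this section, $\phi$ is a nonconstant algebraic self-map of $\D$. The function $\tphi(s)=\ovl{\phi(1/\ovl{s})}$, defined at first for $|s|>1$, is also algebraic. Each of its branches has a Puiseux expansion, and hence a finite or infinite limit, at every point. Let $E$ be the finite set consisting of $0$ and the points of $\C$ at which some branch of $\tphi$ has a pole, a branch point, or a vanishing derivative. We call a point $z$ of $\D$ \textit{regular} if $z\neq0$ and no branch of $\tphi$ has the limit $1/z$ at a point of $E$. Only finitely many points fail to be regular.

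Fix a regular point $z$ and put
\[
R(s)=\frac{1}{s\,(1-z\tphi(s))}.
\]
Let $S$ be the finite set of points of $\ovl{\D}$ that belong to $E$ or at which some branch of $\tphi$ equals $1/z$. Every branch of $R$ is analytic and nonzero at each point of $\ovl{\D}\setminus S$. Choose any $c$ in $\D\setminus S$ such that no ray from $c$ contains two points of $S$, and let
\[
\Omega=\C\setminus\bigcup_{b\in S}[c,b].
\]
Continuation toward $c$ along rays extends $\tphi$ and $R$ to single-valued analytic functions on $\Omega$, and we use these extensions from now on. The function $(s-c)R(s)$ is analytic and has no zeros on the simply connected region $\Omega\cup\{\infty\}$. We can therefore define
\[
G(s)=\bigl((s-c)R(s)\bigr)^{\gamma}
\]
on $\Omega$, using the branch that equals $(1-c/s)^{\gamma}(1-z\tphi(s))^{-\gamma}$ for $|s|>1$.

\begin{lemma}\label{moments}
If $f_{n}(\zeta)=(\zeta-c)^{n}$, then on $\Hg$
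\[
(\cphi^{\ast}f_{n})(z)=\frac{\omega_{n}}{2\pi i}\int_{|s|=2}G(s)(s-c)^{n-1}\,ds.
\]
\end{lemma}

\begin{proof}
For large $|s|$,
\[
\Bigl(1-\frac{c}{s}\Bigr)^{\gamma}K_{1/\ovl{s}}(\zeta)
=\Bigl(1-\frac{\zeta-c}{s-c}\Bigr)^{-\gamma}
=\sum_{n=0}^{\infty}\frac{f_{n}(\zeta)}{\omega_{n}(s-c)^{n}}.
\]
The series converges uniformly for $|\zeta|\leq2$, and hence in $\Hg$. Apply $\cphi^{\ast}$ and evaluate at $z$. By (\ref{kernel}), the left-hand side becomes $G(s)$. Thus the numbers $(\cphi^{\ast}f_{n})(z)/\omega_{n}$ are the Laurent coefficients of $G$ in powers of $1/(s-c)$.
\end{proof}

Next we identify the limit $r_{b}$ of $(s-b)R(s)$ as $s$ approaches a point $b$ of $S$ from within $\Omega$. There are three possibilities.

First, let $b=0$. Define $\phi(\infty)$ to be the conjugate of the limit of $\tphi$ at $0$; for rational $\phi$ this is its usual meaning. Since $z$ is regular, $r_{0}=1/(1-\ovl{\phi(\infty)}z)$ is finite. It is $0$ when $\phi(\infty)=\infty$.

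Second, suppose that $b\neq0$ and that $\tphi$ tends to $1/z$ at $b$. Then $b$ is not in $E$, so $b=\sigma(z)$ for a locally analytic solution $\sigma$ of $\tphi(\sigma(w))=1/w$. This $\sigma$ is a branch of $1/\ovl{\phi^{-1}(1/\ovl{w})}$, and we call it a \textit{visible} branch. Differentiating its defining equation gives
\[
r_{b}=\frac{-1}{bz\tphi\,'(b)}=\frac{z\sigma'(z)}{\sigma(z)}=\psi(z).
\]
When $\phi$ is rational, every branch is visible.

Third, at any other point of $S$ the function $R$ has a finite limit, and $r_{b}=0$. This case includes all points of $S\cap\T$, since $|\tphi|<1$ outside $\ovl{\D}$.

We fix a value of the $\gamma$th power of $r_{b}$ by setting
\begin{equation}\label{power}
r_{b}^{\gamma}=\lim_{s\to b}G(s)\Bigl(\frac{s-b}{s-c}\Bigr)^{\gamma}.
\end{equation}
For $\zeta$ on the segment $[c,b)$, we define
\begin{equation}\label{Theta}
\Theta_{b}(\zeta)=\frac{1}{2\pi i}\int_{\zeta}^{(b+)}G(s)\Bigl(\frac{s-\zeta}{s-c}\Bigr)^{\gamma}\frac{ds}{s-\zeta},
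\end{equation}
where the loop follows the two sides of $[\zeta,b]$ and circles $b$ counterclockwise. All the ingredients of our formula are now in place.

\begin{thm}\label{main}
Let $\gamma>0$, let $\phi$ be a nonconstant algebraic self-map of $\D$, and let $z$ be a regular point. For every $f$ in $\Hg$,
\begin{equation}\label{formula}
(\cphi^{\ast}f)(z)=\sum\psi(z)^{\gamma}f(\sigma(z))
+\frac{f(0)}{\bigl(1-\ovl{\phi(\infty)}z\bigr)^{\gamma}}
-\sum_{b\in S}\int_{c}^{b}f(\zeta)\,\Theta_{b}'(\zeta)\,d\zeta.
\end{equation}
The first sum runs over the visible branches of $\sigma$, and so over all branches if $\phi$ is rational. The powers are those of line (\ref{power}), and the integrals converge absolutely.
\end{thm}

\begin{proof}
The first two terms on the right-hand side add up to $\sum_{b\in S}r_{b}^{\gamma}f(b)$. Fix $b$ in $S$ and put
\[
s=c+(b-c)t,\qquad\zeta=c+(b-c)x,\qquad A(t)=t^{-\gamma}G(s).
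\]
On a narrow sector slit along $(0,1]$, the function $A$ is a branch of $((b-c)R(s))^{\gamma}$. It continues across $[0,1)$ from either side, because $[c,b)$ does not meet $S$. Since $r_{b}$ is finite, the Puiseux expansion of $R$ at $b$ has leading exponent at least $-1$. Hence $A$ satisfies the hypotheses of Lemma \ref{ray}, with $\theta(x)=\Theta_{b}(\zeta)$ and $\theta(1-)=r_{b}^{\gamma}$. Multiplying (\ref{rayid}) by $(b-c)^{n}$, we obtain
\[
r_{b}^{\gamma}f_{n}(b)-\int_{c}^{b}f_{n}(\zeta)\Theta_{b}'(\zeta)\,d\zeta
=\frac{\omega_{n}}{2\pi i}\int_{c}^{(b+)}G(s)(s-c)^{n-1}\,ds.
\]
Now sum over $b$. The integrand on the right is $O(|s-c|^{\gamma-1})$ near $c$, so its integrals over small circular arcs about $c$ tend to $0$. Cauchy's theorem therefore lets us replace the sum of the loops by the circle $|s|=2$. By Lemma \ref{moments}, formula (\ref{formula}) holds for each $f_{n}$, and hence for all polynomials.

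It remains to check that each integral in (\ref{formula}) converges absolutely and is a bounded functional of $f$. If $|b|<1$, this follows from the integrability of $\Theta_{b}'$. If $|b|=1$, then $R$ is bounded near $b$, so we may take $y_{0}\geq0$. Line (\ref{series}) then gives $\theta'(x)=O((1-x)^{\gamma-1})$. Since $1-|\zeta|\geq(1-|c|)(1-x)$, we also have
\[
|f(\zeta)|\leq\|f\|\,\|K_{\zeta}\|\leq C\|f\|(1-x)^{-\gamma/2}.
\]
The product of these bounds is integrable. The polynomials are dense in $\Hg$, so the proof is complete.
\end{proof}

If $\phi$ is rational and $\gamma$ is an integer, then $\Theta_{b}(\zeta)$ is the residue of $R(s)^{\gamma}(s-\zeta)^{\gamma-1}$ at $b$. This is a polynomial in $\zeta$ of degree less than $\gamma$. For $\gamma=1$ it is constant, and we recover Theorem \ref{hmr}. In general (\ref{formula}) is a pointwise identity, and its individual terms may depend on the choice of $c$.

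The integrals can almost never be traded for further point evaluations.

\begin{prop}\label{needed}
Let $\gamma$ and $\phi$ be as in Theorem \ref{main}. The functional $f\mapsto(\cphi^{\ast}f)(z)$ is a finite linear combination of point evaluations for infinitely many $z$ if and only if either $\phi$ is affine, or $\gamma=1$ and $\phi$ is rational.
\end{prop}

\begin{proof}
If $\phi$ is affine, then $K_{z}\circ\phi$ is a multiple of a kernel function. Together with Theorem \ref{hmr}, this proves sufficiency.

Conversely, suppose that $z$ is regular and that $K_{z}\circ\phi=\sum c_{j}K_{w_{j}}$, with distinct $w_{j}$ and nonzero $c_{j}$. If $\gamma=1$, it follows that $\phi$ is rational. Let $\gamma\neq1$. Some $w_{j}$ is nonzero, since $\phi$ is not constant. Continue both sides to $\zeta_{0}=1/\ovl{w_{j}}$ along a path that avoids their other singularities. The right-hand side becomes a nonzero multiple of $(\zeta-\zeta_{0})^{-\gamma}$ plus an analytic function, so the continuation of $\phi$ tends to $1/\ovl{z}$. As $z$ is regular, this continuation is analytic at $\zeta_{0}$ and $\phi'(\zeta_{0})\neq0$. The left-hand side is thus a nonzero multiple of
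\[
(\zeta-\zeta_{0})^{-\gamma}\Bigl(1-\frac{\gamma\phi''(\zeta_{0})}{2\phi'(\zeta_{0})}(\zeta-\zeta_{0})+\cdots\Bigr).
\]
Since $(\zeta-\zeta_{0})^{1-\gamma}$ is not analytic at $\zeta_{0}$, we must have $\phi''(\zeta_{0})=0$. If this happens for infinitely many $z$, then $\phi''$ has infinitely many zeros on the compact Riemann surface of $\phi$. Hence it vanishes identically.
\end{proof}

\section{Arbitrary symbols}

A general symbol has no continuation beyond $\D$, but $\sigma$ and $\psi$ still have a natural meaning on the circle. Indeed, if $\phi$ is rational and $\phi(\xi)=z$ with $\xi$ and $z$ in $\T$, then $\xi$ is a value of $\sigma(z)$. The corresponding weight is $\psi(z)=1/|\phi'(\xi)|$, because Julia's lemma gives $\xi\phi'(\xi)\ovl{z}=|\phi'(\xi)|>0$. For general $\phi$ we can use angular derivatives.

Let $\gamma>1$. For an analytic function $g(\zeta)=\sum b_{n}\zeta^{n}$ on $\D$ and a finite measure $\mu$ on $\T$, put
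\[
(\calI g)(\zeta)=\sum_{n=0}^{\infty}\omega_{n}b_{n}\zeta^{n}
=(\gamma-1)\int_{0}^{1}g(t\zeta)(1-t)^{\gamma-2}\,dt,\qquad
(\calC\mu)(\zeta)=\int_{\T}\frac{d\mu(\xi)}{1-\ovl{\xi}\zeta}.
\]
We need the following result from \cite{bck}.

\begin{thm}[Brannan, Clunie, and Kirwan]\label{bck}
If $\gamma\geq1$ and $\chi$ is an analytic self-map of $\D$ with $\chi(0)=0$, there is a probability measure $\nu$ on $\T$ such that
$(1-\chi(\zeta))^{-\gamma}=\int_{\T}(1-\ovl{\xi}\zeta)^{-\gamma}\,d\nu(\xi)$.
\end{thm}

If $\mu$ is a probability measure, then $\RE\calC\mu>1/2$, so $\calC\mu=1/(1-\chi)$ for such a map $\chi$. By homogeneity, every finite positive measure $\mu$ gives rise to a positive measure $\mu^{[\gamma]}$, of total mass $\mu(\T)^{\gamma}$, with
\begin{equation}\label{mugamma}
(\calC\mu)(\zeta)^{\gamma}=\int_{\T}\frac{d\mu^{[\gamma]}(\xi)}{(1-\ovl{\xi}\zeta)^{\gamma}};
\qquad\text{equivalently,}\qquad
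\calI\bigl((\calC\mu)^{\gamma}\bigr)=\calC\mu^{[\gamma]}.
\end{equation}
Abu Muhanna and Yallaoui \cite{ay} studied the absolute continuity of such measures in connection with compact composition operators. We shall find their singular parts exactly, using the following estimate.

\begin{lemma}\label{perturb}
Let $\gamma>1$, and let $F$ and $F_{1}$ be analytic on $\D$ with nonnegative real parts. Suppose that $|F-F_{1}|\leq M$ on all radii that end in an arc $J\subseteq\T$, possibly the whole circle. Then
\[
\int_{J}\,\sup_{0<r<1}\bigl|\calI(F^{\gamma}-F_{1}^{\gamma})(r\xi)\bigr|\,|d\xi|\leq C,
\]
where $C$ depends only on $\gamma$ and on upper bounds for $M$ and $|F(0)|$.
\end{lemma}

\begin{proof}
Let $p=\min(\gamma-1,1/2)$ and $F^{\#}(\xi)=M+\sup_{r<1}|F(r\xi)|$. Since $\RE F\geq0$, we have $|F(\zeta)|\leq3|F(0)|/(1-|\zeta|)$ and $\|F\|_{H^{p}}\leq C_{p}|F(0)|$. By the Hardy--Littlewood maximal theorem, $F^{\#}$ belongs to $L^{p}(\T)$, with a bound of the required kind. (See Theorems 3.2 and 1.9 in \cite{d}.) The right half-plane is convex, so for $\xi$ in $J$
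\[
|F^{\gamma}-F_{1}^{\gamma}|(rt\xi)\leq\gamma M\bigl(M+|F(rt\xi)|\bigr)^{\gamma-1}
\leq CF^{\#}(\xi)^{p}(1-t)^{p-\gamma+1}.
\]
Hence the supremum in question is at most $CF^{\#}(\xi)^{p}\int_{0}^{1}(1-t)^{p-1}\,dt$.
\end{proof}

\begin{prop}\label{atoms}
If $\gamma>1$ and $\mu$ is a finite positive measure on $\T$, then the singular part of $\mu^{[\gamma]}$ is $\sum_{\xi}\mu(\{\xi\})^{\gamma}\delta_{\xi}$.
\end{prop}

\begin{proof}
Evaluate the first identity in (\ref{mugamma}) at $\zeta=r\xi_{0}$, multiply by $(1-r)^{\gamma}$, and let $r$ tend to $1$. Dominated convergence gives $\mu^{[\gamma]}(\{\xi_{0}\})=\mu(\{\xi_{0}\})^{\gamma}$. We must show that the continuous singular part $\tau$ of $\mu^{[\gamma]}$ vanishes.

Let $J$ be an open arc, and let $\mu_{J}$ be the restriction of $\mu$ to $J$. The difference $\calC\mu-\calC\mu_{J}$ is bounded on the radii that end in any given compact subarc of $J$. The Poisson integral of a real measure $\nu$ is $2\RE\calC\nu-\nu(\T)$. Thus (\ref{mugamma}) and Lemma \ref{perturb} show that the Poisson integral of $\mu^{[\gamma]}-\mu_{J}^{[\gamma]}$ has a radial maximal function that is locally integrable on $J$. A measure is the weak-star limit of its Poisson integrals, so this difference is absolutely continuous on $J$. Consequently
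\[
\tau(J)\leq\mu_{J}^{[\gamma]}(\T)=\mu(J)^{\gamma}.
\]
Given $\varepsilon>0$, delete finitely many points of $\T$ so that each remaining arc has $\mu$-measure less than $\varepsilon$. Summing over these arcs gives $\tau(\T)\leq\varepsilon^{\gamma-1}\mu(\T)$. Therefore $\tau=0$.
\end{proof}

For $z$ in $\T$, the \textit{Aleksandrov--Clark measure} $\mu_{z}$ of $\phi$ is the positive measure with Poisson integral $\RE\frac{z+\phi}{z-\phi}$. Its atoms are exactly the points $\xi$ at which $\phi$ has radial limit $z$ and a finite angular derivative, and $\mu_{z}(\{\xi\})=1/|\phi'(\xi)|$ at each of them. (See Chapter 9 of \cite{cmr}.) We denote the set of these points by $\Sigma(z)$. Define
\[
H_{z}(\zeta)=(\gamma-1)\int_{0}^{1}\frac{(1-t)^{\gamma-2}}{(1-\ovl{z}\phi(t\zeta))^{\gamma}}\,dt,
\qquad\kappa_{z}(\zeta)=2\RE H_{z}(\zeta)-H_{z}(0).
\]

\begin{thm}\label{all}
Let $\gamma>1$ and let $\phi$ be any analytic self-map of $\D$. The adjoint of $\cphi$ on $\Hg$ maps the disk algebra into itself. For every $z$ in $\T$, the function $\kappa_{z}$ is defined almost everywhere on $\T$ and is integrable, and for every $f$ in the disk algebra
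\begin{equation}\label{boundary}
(\cphi^{\ast}f)(z)=\sum_{\xi\in\Sigma(z)}\frac{f(\xi)}{|\phi'(\xi)|^{\gamma}}
+\int_{\T}f(\xi)\kappa_{z}(\xi)\,\frac{|d\xi|}{2\pi}.
\end{equation}
The sum converges absolutely.
\end{thm}

\begin{proof}
Put $F=1/(1-\ovl{z}\phi)$, so that $H_{z}=\calI(F^{\gamma})$ in $\D$. Since $2F-1=(z+\phi)/(z-\phi)$, the difference $F-\calC\mu_{z}$ is the constant $F(0)-\mu_{z}(\T)$. Both $F(0)$ and $\mu_{z}(\T)$ are bounded independently of $z$. By (\ref{mugamma}) and Lemma \ref{perturb}, with $J=\T$, the function $H_{z}-\calC\mu_{z}^{[\gamma]}$ belongs to $H^{1}$, and its norm is bounded independently of $z$.

It follows that, in $\D$, the function $\kappa_{z}$ is the Poisson integral of a complex measure $\nu_{z}$ with $\sup_{z}\|\nu_{z}\|<\infty$. This measure has the same singular part as $\mu_{z}^{[\gamma]}$. By Proposition \ref{atoms}, that part is $\sum_{\xi\in\Sigma(z)}|\phi'(\xi)|^{-\gamma}\delta_{\xi}$. Moreover, $F$ is bounded on almost every radius. At the endpoint $\xi$ of such a radius, the integral defining $H_{z}(\xi)$ converges and equals $\lim_{r\uparrow1}H_{z}(r\xi)$. By Fatou's theorem, the right-hand side of (\ref{boundary}) is $\int f\,d\nu_{z}$.

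For $n\geq0$, the moment $\int\xi^{n}\,d\nu_{z}$ is the conjugate of the $n$th Taylor coefficient of $H_{z}$. That is, it equals $\omega_{n}\ovl{b_{n}(z)}$, where
\[
(1-\ovl{z}\phi(\zeta))^{-\gamma}=\sum_{n=0}^{\infty}b_{n}(z)\zeta^{n}.
\]
By Cauchy's formula, $b_{n}$ is continuous on $\ovl{\D}$. By (\ref{kernel}), $\omega_{n}\ovl{b_{n}}$ agrees in $\D$ with the image of $\zeta^{n}$ under $\cphi^{\ast}$. The theorem therefore holds for polynomials, and the maximum principle gives $\|\cphi^{\ast}f\|_{\infty}\leq\sup_{z}\|\nu_{z}\|\,\|f\|_{\infty}$ for them. Uniform convergence implies convergence in $\Hg$, so the general case follows by approximation.
\end{proof}

Since the disk algebra is dense in $\Hg$, formula (\ref{boundary}) determines $\cphi^{\ast}$. Conversely, $\cphi^{\ast}$ determines the sum in (\ref{boundary}): by the F.~and M.~Riesz theorem, two measures that agree on the disk algebra have the same singular part.

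The condition $\gamma>1$ cannot be relaxed. Every probability measure on $\T$ is $\mu_{1}$ for some $\phi$ with $\phi(0)=0$. On $H^{2}$ we then have the familiar identity $(\cphi^{\ast}f)(1)=\int f\,d\mu_{1}$ for polynomials $f$. If $\mu_{1}$ is continuous and singular, no integrable kernel can make (\ref{boundary}) true. For $\gamma<1$ the sum can even diverge, as we see by giving $\mu_{1}$ atoms of masses $m_{j}$ with $\sum m_{j}^{\gamma}=\infty$.

\section{Arbitrary weights}\label{secweights}

In this section $\phi$ is a nonconstant rational self-map of $\D$ and $H^{2}(\omega)$ is any weighted Hardy space. We write $L_{\phi}f$ for the right-hand side of the formula in Theorem \ref{hmr}, and $T_{u}$ for the Toeplitz operator with symbol $u$ on $H^{2}$. Let
\[
Z=\{\xi\in\T:|\phi(\xi)|=1\},\qquad v=|\phi'|+1-|\phi|.
\]
The function $v$ is continuous and positive on $\T$, and $v=|\phi'|=\xi\phi'\ovl{\phi}$ on $Z$.

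Suppose that $u$ is smooth on $\T$ and equals $|\phi'|^{1-\gamma}$ on $Z$. Our candidate for the adjoint is $L_{\phi}T_{u}$, defined initially on polynomials. Unless $\phi$ is a Blaschke product, $Z$ is finite and we can take $u$ to be a polynomial. In that case
\[
(L_{\phi}T_{u}f)(z)=\sum\psi(z)u(\sigma(z))f(\sigma(z))+\frac{u(0)f(0)}{1-\ovl{\phi(\infty)}z},
\]
and the weight $\psi\cdot(u\circ\sigma)$ equals $\psi^{\gamma}$ wherever $\sigma(z)$ lies in $Z$.

The next two lemmas concern operators on $H^{2}$, and $\equiv$ denotes equality modulo compact operators. Let $N\zeta^{n}=(n+1)\zeta^{n}$. For a bounded operator $B$, let $B(s)$ be the matrix $N^{s}BN^{-s}$. We call $B$ \textit{tame} if $B(s)$ is bounded for every integer $s$. Imaginary powers of $N$ are unitary, so the three lines theorem then shows that $B(s)$ is an entire operator-valued function, bounded on vertical strips. Each $B(s)$ is again tame, and $(B_{1}B_{2})(s)=B_{1}(s)B_{2}(s)$.

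\begin{lemma}\label{conj}
The operators $\cphi$ and $T_{u}$, for $u$ in $C^{\infty}(\T)$, are tame. For every complex $s$,
\[
T_{u}(s)\equiv T_{u}\qquad\text{and}\qquad\cphi(s)\equiv T_{v^{s}}\cphi.
\]
Moreover, $T_{g}\cphi$ is compact whenever $g$ is continuous on $\T$ and vanishes on $Z$.
\end{lemma}

\begin{proof}
The matrix $T_{\xi^{j}}(s)$ is a weighted shift whose weights tend to $1$ and are bounded by $(1+|j|)^{|\RE s|}$. Summing the Fourier series of $u$ proves the assertions about $T_{u}$.

The last assertion is a standard localization. By uniform approximation we may assume that $|\phi|\leq r<1$ on the support of $g$. Then $g\cdot(f_{n}\circ\phi)$ tends to $0$ uniformly whenever $f_{n}$ tends to $0$ weakly. In particular,
\begin{equation}\label{shift}
\cphi T_{\ovl{\xi}}\equiv T_{|\phi|^{2}}\cphi T_{\ovl{\xi}}
=T_{\ovl{\phi}}\cphi T_{\xi}T_{\ovl{\xi}}\equiv T_{\ovl{\phi}}\cphi.
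\end{equation}

For $s\leq0$, the matrix $\cphi(s)$ is bounded because $\cphi$ is bounded on $\mathcal{H}_{1-2s}$. The chain rule says that $(N-1)\cphi=T_{\xi\phi'}\cphi T_{\ovl{\xi}}(N-1)$, whence
\[
\cphi(n+1)=T_{\xi\phi'}(n)\,\cphi(n)\,T_{\ovl{\xi}}(n)(1-N^{-1})+\cphi(n)N^{-1}.
\]
By induction, $\cphi$ is tame. Recall that $T_{g}T_{h}\equiv T_{gh}$ for continuous $g$ and $h$. The same induction, with (\ref{shift}), gives $\cphi(n)\equiv T_{v^{n}}\cphi$ for $n=0,1,2,\ldots$.

Now let $\Lambda$ be a linear functional of norm $1$ on the bounded operators that annihilates the compact operators. The entire function
\[
h(s)=\|v\|_{\infty}^{-s}\,\Lambda\bigl(\cphi(s)-T_{v^{s}}\cphi\bigr)
\]
is bounded on vertical strips and vanishes at the nonnegative integers. If $\RE s$ is such an integer $n$, then $\cphi(s)$ is unitarily equivalent to $\cphi(n)$, whose essential norm is at most $\|v\|_{\infty}^{n}\|\cphi\|$. So $|h|\leq2\|\cphi\|$ on these lines, and hence on the whole right half-plane. The positive integers violate the Blaschke condition there, so $h=0$. The Hahn--Banach theorem finishes the proof.
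\end{proof}

A positive sequence $\omega$ is \textit{regularly varying of index} $\rho$ if $\omega_{\lfloor\lambda n\rfloor}/\omega_{n}\to\lambda^{\rho}$ for every $\lambda>0$. The convergence is then locally uniform in $\lambda$ (see Sections 1.2 and 1.9 of \cite{bgt}). When $\rho=0$, the sequence is \textit{slowly varying}.

\begin{lemma}\label{slow}
If $B$ is tame and $\Delta$ is a diagonal matrix whose entries $\ell_{n}$ vary slowly, then $\Delta B\Delta^{-1}$ is bounded and $\Delta B\Delta^{-1}\equiv B$.
\end{lemma}

\begin{proof}
Let $P_{i}$ be the projection onto the span of those $\zeta^{n}$ with $2^{i}\leq n+1<2^{i+1}$. Since $B(1)$ and $B(-1)$ are bounded, $\|P_{i}BP_{j}\|\leq C2^{-|i-j|}$. Put $d_{i}=\ell_{2^{i}}$ and $\Delta_{0}=\sum d_{i}P_{i}$. The diagonal entries of $\Delta\Delta_{0}^{-1}$ tend to $1$, so it is enough to treat $\Delta_{0}$. As $d_{i+1}/d_{i}\to1$, we have $d_{i}/d_{j}\leq C2^{|i-j|/2}$. Write
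\[
\Delta_{0}B\Delta_{0}^{-1}-B=\sum_{m=-\infty}^{\infty}\ \sum_{j\geq\max(0,-m)}
\Bigl(\frac{d_{j+m}}{d_{j}}-1\Bigr)P_{j+m}BP_{j}.
\]
Each inner sum is an orthogonal sum of finite rank blocks whose norms tend to $0$. It is therefore compact, and its norm is $O(2^{-|m|/2})$.
\end{proof}

The converse half of the next theorem applies the method of stationary phase to the powers of an automorphism. Lef\`{e}vre, Li, Queff\'{e}lec, and Rodr\'{\i}guez-Piazza \cite{llqr} used this device to study the weights for which all composition operators are bounded.

\begin{thm}\label{compact}
For a weighted Hardy space $H^{2}(\omega)$ and a real number $\gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\omega$ is regularly varying of index $1-\gamma$.
\item[(b)] For every nonconstant rational self-map $\phi$ of $\D$, and every $u$ in $C^{\infty}(\T)$ that equals $|\phi'|^{1-\gamma}$ on $Z$, the operators $\cphi$ and $L_{\phi}T_{u}$ are bounded on $H^{2}(\omega)$ and $\cphi^{\ast}-L_{\phi}T_{u}$ is compact.
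\item[(c)] The conclusion of \textup{(b)} holds for the single map $\phi(\zeta)=(2\zeta-1)/(2-\zeta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\rho=1-\gamma$ and $\ell_{n}=\omega_{n}^{1/2}(n+1)^{-\rho/2}$, so that (a) says that $\ell$ varies slowly. The diagonal matrix $D$ with entries $\omega_{n}^{1/2}$ is a unitary map from $H^{2}(\omega)$ onto $H^{2}$. Transfer both operators to $H^{2}$ and take adjoints there. By Theorem \ref{hmr}, the conclusion of (b) means that the two matrices
\begin{equation}\label{two}
D\cphi D^{-1}\qquad\text{and}\qquad D^{-1}T_{\ovl{u}}\cphi D
\end{equation}
are bounded and have compact difference.

If (a) holds, Lemmas \ref{conj} and \ref{slow} show that both matrices are bounded. Modulo compact operators they equal $T_{v^{\rho/2}}\cphi$ and $T_{\ovl{u}v^{-\rho/2}}\cphi$. These two symbols agree on $Z$, so (b) follows. Clearly (b) implies (c).

Assume (c). We have $\phi(e^{it})=e^{i\Phi(t)}$, where $\Phi$ is odd and $\Phi'(t)=3/(5-4\cos t)$. Also $u(e^{it})=\Phi'(t)^{\rho}$. Note that $\Phi'(\pi/3)=1$ and that $\Phi''<0$ on $(0,\pi)$. Choose $0<\delta<1/2$ so that, for $|x-1|\leq\delta$, the solution $t_{x}$ in $(0,\pi)$ of $\Phi'(t_{x})=x$ satisfies $|t_{x}-\pi/3|<\pi/12$. Put $\Psi(x)=\Phi(t_{x})-xt_{x}$, so that $\Psi'(x)=-t_{x}$.

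Let $g$ be $1$ or $u$, and let $x=m/n$. The integral over $\T$ that gives the $m$th Fourier coefficient of $g\phi^{n}$ has exactly two stationary points, $\pm t_{x}$, and both are nondegenerate. The method of stationary phase (see Section 7.7 of \cite{ho}) gives
\[
\widehat{g\phi^{n}}(m)=\sqrt{\frac{2}{\pi n|\Phi''(t_{x})|}}\;g(e^{it_{x}})
\cos\Bigl(n\Psi(x)-\frac{\pi}{4}\Bigr)+O(n^{-3/2}),
\]
uniformly for $|x-1|\leq\delta$. Call an integer $m$ in this range \textit{good} if the argument of the cosine is at distance at least $\pi/12$ from the zeros of the cosine. When $m$ increases by $1$, the argument decreases by an amount between $\pi/4$ and $5\pi/12$. So at least two of any three consecutive integers in the range are good. For large $n$ and good $m$,
\[
\bigl|\widehat{\phi^{n}}(m)\bigr|^{2}\geq\frac{c_{0}}{n}\qquad\text{and}\qquad
\frac{\widehat{u\phi^{n}}(m)}{\widehat{\phi^{n}}(m)}=x^{\rho}+O(1/n),
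\]
with a constant $c_{0}>0$.

The difference of the matrices (\ref{two}) is compact, so the norm of its $n$th column tends to $0$. Hence
\[
\frac{1}{n}\sum_{m\text{ good}}\left|\sqrt{\frac{\omega_{m}}{\omega_{n}}}
-\Bigl(\Bigl(\frac{m}{n}\Bigr)^{\rho}+O(1/n)\Bigr)\sqrt{\frac{\omega_{n}}{\omega_{m}}}\right|^{2}\longrightarrow0.
\]
Fix $\varepsilon>0$. It follows that all but $o(n)$ of the good integers belong to
\[
M_{n}=\{m:|m-n|\leq\delta n,\ |\log(\ell_{m}/\ell_{n})|<\varepsilon\}.
\]
Thus $M_{n}$ has at least $(4\delta/3-o(1))n$ elements. If $n\leq n'\leq(1+\delta/4)n$, then $M_{n}$ and $M_{n'}$ lie in a common interval of length $5\delta n/2$. Since $8/3>5/2$, they intersect once $n$ is large, and so $|\log(\ell_{n'}/\ell_{n})|<2\varepsilon$. Therefore $\ell_{n'}/\ell_{n}\to1$ uniformly for $n'$ in this range. A bounded number of such steps connects $n$ with $\lfloor\lambda n\rfloor$, which proves (a).
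\end{proof}

For example, the theorem applies to $\omega_{n}=(n+1)^{a}\log^{b}(n+2)$ for all real $a$ and $b$.

Last, we ask when the error can have finite rank, allowing any weights on the branches of $\sigma$. Say that $\phi$ has a \textit{finite formula} on $H^{2}(\omega)$ if $\cphi$ is bounded and the following holds. There are a disk $V$ of regular points and analytic functions $g_{j}$ on $V$, one for each branch $\sigma_{j}$, such that
\[
f\mapsto\cphi^{\ast}f-\sum g_{j}\cdot(f\circ\sigma_{j})
\]
has finite rank as a map from the polynomials to the analytic functions on $V$.

\begin{prop}\label{rank}
Every nonconstant rational self-map of $\D$ has a finite formula on $H^{2}(\omega)$ if and only if one of the sequences $\omega_{n}$ and $\omega_{n}/n$ is eventually constant. The two maps $(1+\zeta)/2$ and $\zeta^{2}$ already force this condition.
\end{prop}

\begin{proof}
Scaling the weights does not affect the adjoint, and altering finitely many of them changes it by a finite rank operator. For sufficiency we therefore need only Theorem \ref{hmr} and the Dirichlet space, where $k(x)=1-\log(1-x)$. That case is known \cite{gv}, and the argument is short. If $q$ is the denominator of $\phi$, then factoring $1-\ovl{z}\phi$ shows that $K_{z}\circ\phi-\sum K_{\sigma_{j}(z)}$ lies in the span of $1$ and $\log q$.

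For necessity, first take $\phi(\zeta)=(1+\zeta)/2$. Then $\sigma(z)=z/(2-z)$, and by (\ref{kernel})
\[
(\cphi^{\ast}\zeta^{m})(z)=\frac{\omega_{m}}{m!}\Bigl(\frac{z}{2}\Bigr)^{m}k^{(m)}\Bigl(\frac{z}{2}\Bigr).
\]
The finite rank map annihilates some nonzero polynomial, so its weight $g$ extends meromorphically to $\D$. The functions $\cphi^{\ast}\zeta^{m}-g\sigma^{m}$ span a finite-dimensional space, while their orders at $0$ tend to infinity. Hence they vanish identically for all large $m$. Dividing two consecutive identities gives $k^{(m+1)}(x)/k^{(m)}(x)=a/(1-x)$ with $a>0$. Thus $k^{(m)}$ is a multiple of $(1-x)^{-a}$. With $\gamma=a-m$, we get for large $n$
\[
\frac{1}{\omega_{n}}=C\,\frac{\Gamma(n+\gamma)}{n!}
=Cn^{\gamma-1}\Bigl(1+\frac{\gamma(\gamma-1)}{2n}+O(n^{-2})\Bigr).
\]
Now take $\phi(\zeta)=\zeta^{2}$, for which $\cphi^{\ast}\zeta^{2n}=(\omega_{2n}/\omega_{n})z^{n}$. The same argument, applied to even polynomials, shows that $\omega_{2n}/\omega_{n}=g_{1}+g_{2}$ for all large $n$. So this ratio is eventually constant, and the expansion above gives $\gamma(\gamma-1)=0$.
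\end{proof}

\section{Further examples}

We close by working out Theorem \ref{main} in two cases, one with nonintegral $\gamma$ and one with an irrational symbol.

\begin{ex}
Return to $\phi(\zeta)=\zeta^{2}$, now with any $\gamma>0$. Here $R(s)=s/(s^{2}-z)$. It is convenient to take $c=0$, although $0$ belongs to $S$. Both rays then give $A(t)=(t/(t^{2}-1))^{\gamma}$. This function is bounded near $0$, so $\theta$ is continuous there, and the proof of Theorem \ref{main} applies as long as $\theta'$ is integrable.

For $0<x<1$, the integrand defining $\theta(x)$ is single-valued around $[x,1]$. We may therefore integrate over a closed contour surrounding that segment and differentiate in $x$. The substitution $w=(t-1)/(t+1)$, with $Y=(1-x)/(1+x)$, gives
\begin{align*}
-\theta'(x)&=\frac{2(\gamma-1)(1+x)^{\gamma-2}}{4^{\gamma}}\cdot
\frac{1}{2\pi i}\int_{|w|=\sqrt{Y}}(1+w)^{\gamma}\Bigl(1+\frac{Y}{w}\Bigr)^{\gamma-2}\frac{dw}{w^{2}}\\
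&=\frac{2\gamma(\gamma-1)}{4^{\gamma}}(1+x)^{\gamma-2}\,
{}_{2}F_{1}\Bigl(1-\gamma,2-\gamma;2;\frac{1-x}{1+x}\Bigr).
\end{align*}
Near $0$ this is $O(x^{2\gamma-1}+|\log x|)$, which is integrable. Hence
\[
(\cphi^{\ast}f)(z)=\frac{f(\sqrt{z})+f(-\sqrt{z})}{2^{\gamma}}
-\int_{-1}^{1}f(x\sqrt{z})\,\theta'(|x|)\,dx.
\]
For $\gamma=1$ the integral disappears, and for $\gamma=2$ we recover Example \ref{ex1}.
\end{ex}

\begin{ex}
A branch of $\sigma$ may be visible for some values of $z$ and not for others. Let $\phi(\zeta)=1-\sqrt{1-\zeta}$; symbols involving roots are the subject of \cite{grs}. Here $\tphi(s)=1-\sqrt{1-1/s}$, so that $\phi(\infty)=\infty$ and
\[
\sigma(z)=\frac{z^{2}}{2z-1},\qquad\psi(z)=\frac{2z-2}{2z-1}.
\]
If $\sigma(z)$ is finite and not real, we can take $c=1/2$. The branch $\sigma$ is then visible exactly when $\RE(1-1/z)>0$, that is, when $|z-1/2|>1/2$. For $\gamma=1$, the integrals in (\ref{formula}) come from the jump of $R$ across $[0,1]$, and we find that
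\[
(\cphi^{\ast}f)(z)=\frac{2z-2}{2z-1}\,f\Bigl(\frac{z^{2}}{2z-1}\Bigr)
+\frac{z}{\pi}\int_{0}^{1}\sqrt{\frac{1-x}{x}}\,\frac{f(x)\,dx}{z^{2}+(1-2z)x}.
\]
When $|z-1/2|<1/2$, the first term is omitted.
\end{ex}

\end{document}
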